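\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cell}[1]{\langle #1 \rangle}
\DeclareMathOperator{\vdW}{vdW}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The Betti numbers of the van der Waerden complex\\ and the multiplication table}
\author{Claude}
\date{Autonomous unpublished manuscript}
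\maketitle

\begin{abstract}
We show that for $n \geq k^{1+\eps}$ the Betti numbers of the van der Waerden complex $\vdW(n,k)$ sum to $n^{2} (\log k)^{1-\delta+o(1)}$, where $\delta = 0.086\ldots$ is the exponent in Erd\H{o}s's multiplication table problem. Almost all of this homology lies in degrees asymptotic to $\log\log k$. For every fixed prime power, the number of cyclic summands of that order in the integral homology obeys the same formula. We also locate the threshold at which the complex ceases to be contractible, and show that an estimate for this threshold is equivalent to the Riemann Hypothesis.
\end{abstract}

\section{Introduction}

A basic question about a cell complex built from the integers is which arithmetic quantities its homology measures. Bj\"orner~\cite{Bjorner} answered it for the complex of squarefree integers up to $n$. That complex is shifted, so its Betti numbers count an explicit set of integers. Their sum is asymptotic to $2n/\pi^{2}$, and the $i$th one is asymptotic to $n (\log\log n)^{i}/(2 \cdot i! \cdot \log n)$.

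Ehrenborg, Govindaiah, Park and Readdy~\cite{EGPR} introduced the {\em van der Waerden complex} $\vdW(n,k)$, whose facets are the progressions $\{x, x+d, \ldots, x + k \cdot d\}$ contained in $\{1, \ldots, n\}$. They proved that its homology vanishes above degree $(1+o(1)) \log k/\log\log k$, gave a sufficient condition for it to be contractible, and found its homotopy type when $n = 5k$. They asked how the Betti numbers depend on $n$ and $k$, and whether these numbers are connected to other objects in number theory. Later work has treated shellability and the Cohen--Macaulay property~\cite{Hooper_Van_Tuyl}, linear resolutions~\cite{Hibi_Van_Tuyl}, Lefschetz properties~\cite{Ragunathan_Van_Tuyl}, and the related lattice of all progressions~\cite{Goh_Hamdan_Saks}. These papers do not estimate the Betti numbers of $\vdW(n,k)$ as a topological space.

We show that these Betti numbers are governed by the multiplication table. Recall that the $N \times N$ multiplication table has $N^{2} (\log N)^{-\delta+o(1)}$ distinct entries, where
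$$ \delta = 1 - \frac{1+\log\log 2}{\log 2} = 0.08607\ldots . $$
This is due to Erd\H{o}s~\cite{Erdos}, and was sharpened by Tenenbaum~\cite{Tenenbaum} and Ford~\cite{Ford}. Our main result is that, as $k \longrightarrow \infty$ and uniformly for $n \geq k^{1+\eps}$,
$$ \sum_{i} \beta_{i}(\vdW(n,k)) = n^{2} \cdot (\log k)^{1-\delta+o(1)} . $$
More precisely, if $i \longrightarrow \infty$ and $i = O(\log\log k)$ then
$$ \beta_{i}(\vdW(n,k)) = \frac{n^{2}}{(\log k)^{\delta+o(1)}} \cdot \frac{(\log\log k)^{i}}{i!} . $$
Both formulas remain true if one counts summands $\ZZ/p^{r}$ of the integral homology in place of summands $\ZZ$, for any fixed prime power $p^{r}$. On this scale, torsion of every order is as abundant as free homology. See Theorem~\ref{theorem_main}.

In Section~\ref{section_wedge} we split $\vdW(n,k)$ into pieces, each recording the divisors of one integer in an interval. The upper bound then follows from Ford's theorem in Section~\ref{section_upper}. Most of the work is in the lower bound of Section~\ref{section_lower}. Unlike Bj\"orner's complex, the pieces need not be shifted, and we have no formula for their homology. Instead we give a local criterion for a face to carry homology and construct enough faces that satisfy it.

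In Section~\ref{section_thresholds} we turn to smaller $n$. We show that the contractibility threshold is given by the primorial function, up to a small factor, and obtain a form of the Riemann Hypothesis. We close with two examples and some open questions.

\section{Preliminaries}

Throughout, $n > k \geq 2$ and $[n] = \{1, \ldots, n\}$. Homology is reduced and has integer coefficients. We write $\Sigma$ for suspension, $*$ for join and $\lk$ for link, and regard the complex $\{\emptyset\}$ as the sphere $S^{-1}$. The complex {\em generated} by a family of sets consists of all their subsets. The {\em nerve} of a family $F_{1}, \ldots, F_{f}$ is the complex whose non-empty faces are the sets $T \subseteq [f]$ with $\bigcap_{t \in T} F_{t} \neq \emptyset$.

\begin{definition}
Let $G$ be either $\ZZ$ or a non-trivial cyclic group of prime power order. Define $\beta_{i}^{G}(n,k)$ to be the number of summands isomorphic to $G$ in the primary decomposition of $\HH_{i}(\vdW(n,k))$, and let $\beta^{G}(n,k) = \sum_{i} \beta^{G}_{i}(n,k)$.
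\end{definition}

The usual Betti numbers are the case $G = \ZZ$. We need four standard facts about finite simplicial complexes.

\begin{lemma}
\label{lemma_topology}
\begin{enumerate}
\item[(a)] Assign to each non-empty face $F$ of $\Delta$ a contractible subcomplex $C(F)$ of $X$, in an inclusion-preserving way. Then any two maps $\Delta \longrightarrow X$ which send each face $F$ into $C(F)$ are homotopic.
\item[(b)] The complex generated by a family of sets is homotopy equivalent to the nerve of the family.
\item[(c)] If $F'_{t} \subseteq F_{t}$ for all $t$ and the two families have the same nerve, then the inclusion between the complexes they generate induces an isomorphism on homology.
\item[(d)] If $X$ is connected, $Z$ is contractible, $X \cap Z$ is non-empty and its inclusion into $X$ is null-homotopic, then $X \cup Z \simeq X \vee \Sigma(X \cap Z)$.
\end{enumerate}
\end{lemma}

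Parts (a) and (b) are the carrier lemma and the nerve theorem~\cite[Section~10]{Bjorner_methods}. Part (c) follows from the Mayer--Vietoris sequence by induction on the number of sets. For (d), note that $X \cup Z \simeq X/(X \cap Z)$ and see~\cite[Example~0.14]{Hatcher}.

Let $\supp(j)$ denote the set of primes dividing $j$. The {\em mass} of a set of positive integers is the sum of their reciprocals. We use the following classical estimates. First, the Prime Number Theorem gives constants $c_{0}$ and $c_{1} > 0$ such that
\begin{equation}
\sum_{p \leq x} \frac{1}{p} = \log\log x + c_{0} + O\left(e^{-c_{1} \sqrt{\log x}}\right) ;
\label{equation_Mertens}
\end{equation}
see~\cite[Chapter~6]{Montgomery_Vaughan}. Second, Hardy and Ramanujan~\cite{Hardy_Ramanujan} proved that there is a constant $C$ such that, uniformly for $x \geq 2$ and $\nu \geq 1$,
\begin{equation}
|\{ s \leq x \: : \: |\supp(s)| = \nu \}| \ll \frac{x}{\log x} \cdot \frac{(\log\log x + C)^{\nu-1}}{(\nu-1)!} .
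\label{equation_HR}
\end{equation}
The third is a special case of the lower bound in the linear sieve~\cite[Chapter~8]{Halberstam_Richert}.

\begin{theorem}[Jurkat--Richert]
\label{theorem_sieve}
For $z$ sufficiently large, every interval of length $y \geq z^{3}$ contains $\gg y/\log z$ integers with no prime factor less than or equal to $z$.
\end{theorem}

Finally, we need the main estimate of~\cite{Ford_short}, which is a case of the results in~\cite{Ford}.

\begin{theorem}[Ford]
\label{theorem_Ford}
For $3 \leq t \leq \sqrt{x}$, the number of positive integers up to $x$ with a divisor in $(t,2t]$ has order of magnitude $x \cdot (\log t)^{-\delta} \cdot (\log\log t)^{-3/2}$.
\end{theorem}

\section{A wedge decomposition}
\label{section_wedge}

As in~\cite[Section~4]{EGPR}, we sort the faces of $\vdW(n,k)$ by their smallest and largest elements. The {\em diameter} of a face is the difference of these two elements.

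Call a step $d$ {\em admissible at $x \in [n]$} if at least $k+1$ elements of $[n]$ are congruent to $x$ modulo $d$. In this case every set of such elements with diameter at most $k \cdot d$ is a face. A divisor of an admissible step is admissible. Furthermore,
\begin{equation}
d \leq \frac{n}{k+1} \quad \Longrightarrow \quad d \text{ is admissible at } x \quad \Longrightarrow \quad d \leq \frac{n-1}{k} .
\label{equation_admissible}
\end{equation}

\begin{definition}
For $1 \leq x < y \leq n$ and $m = y-x$, let
$$ J(x,y) = \{ j \: : \: j \mid m, \:\: j \leq k, \:\: m/j \text{ is admissible at } x \} . $$
Define $K(x,y)$ to be the complex generated by the sets $\supp(j)$ for $j \in J(x,y)$.
\end{definition}

For $j \mid m$, let $A_{j}$ be the progression from $x$ to $y$ with step $m/j$. A set with minimum $x$ and maximum $y$ is a face of $\vdW(n,k)$ exactly when it lies in $A_{j}$ for some $j \in J(x,y)$. In particular, $\{x,y\}$ is an edge exactly when $J(x,y)$ is non-empty. In that case let $\Lambda(x,y)$ be the complex generated by the sets $A_{j} - \{x,y\}$ for $j \in J(x,y)$.

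\begin{lemma}
\label{lemma_nerve}
For every edge $\{x,y\}$ we have $\Lambda(x,y) \simeq K(x,y)$.
\end{lemma}
\begin{proof}
Let $T$ be a non-empty subset of $J(x,y)$. The sets $A_{j} - \{x,y\}$ for $j \in T$ have a common element if and only if $\gcd(T) > 1$. The same is true of the sets $\supp(j)$. Now apply Lemma~\ref{lemma_topology}(b).
\end{proof}

We identify $\Sigma \Lambda(x,y)$ with the join of $\Lambda(x,y)$ and the two isolated points $x$ and $y$.

\begin{lemma}
\label{lemma_null}
Let $\{x,y\}$ be an edge with $m = y-x \geq 2$, and let $X_{<m}$ consist of the faces of $\vdW(n,k)$ of diameter less than $m$. Then the inclusion of $\Sigma\Lambda(x,y)$ into $X_{<m}$ is null-homotopic.
\end{lemma}
\begin{proof}
For a finite progression $A$, let $A^{\leq r}$ be the complex of its subsets of diameter at most $r$. If $r$ is at least the step of $A$, this complex is contractible. Indeed, as long as $|A| > 1$ the link of the smallest vertex is a non-empty simplex, so deleting this vertex preserves the homotopy type.

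Let $p$ be the smallest prime factor of $m$. For each $j$ that divides some $j' \in J(x,y)$, put
$$ C_{j} = A_{j}^{\leq m-1} \cup A_{\lcm(j,p)}^{\leq m/p} . $$
The first of these two complexes lies in $X_{<m}$, since $A_{j} \subseteq A_{j'}$. For the second, consider $d = m/\lcm(j',p)$. It divides $m/j'$, so it is admissible at $x$. All elements of $A_{\lcm(j,p)}$ are congruent to $x$ modulo $d$, and $m/p \leq j' \cdot d \leq k \cdot d$. Hence $C_{j} \subseteq X_{<m}$.

We claim that $C_{j}$ is contractible. The second complex is always contractible, and when $j = 1$ it contains the first. When $j > 1$ we have $j \geq p$, so $m/j \leq m/p \leq m-1$. Thus the two complexes and their intersection $A_{j}^{\leq m/p}$ are contractible, and the claim follows.

For a non-empty face $F$ of $\Sigma\Lambda(x,y)$, let $j(F)$ be the least divisor $j$ of $m$ with $F \subseteq A_{j}$. Then $F \subseteq A_{j}$ if and only if $j(F) \mid j$. Hence $j(F)$ divides an element of $J(x,y)$, and the assignment $F \longmapsto C_{j(F)}$ preserves inclusion. Since $C_{j(F)}$ contains both the face $F$ and the vertex $x$, Lemma~\ref{lemma_topology}(a) shows that the inclusion is homotopic to the constant map with value $x$.
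\end{proof}

\begin{proposition}
\label{proposition_wedge}
There is a homotopy equivalence
$$ \vdW(n,k) \simeq \bigvee \Sigma^{2} K(x,y) , $$
where the wedge is over all edges $\{x,y\}$ with $y - x \geq 2$. In particular, $\HH_{i}(\vdW(n,k))$ is the direct sum of the groups $\HH_{i-2}(K(x,y))$ over these edges.
\end{proposition}
\begin{proof}
The faces of diameter at most $1$ form a path. Go through the remaining edges in order of increasing length, each time adding the join $Z$ of the closed edge $\{x,y\}$ with $\Lambda(x,y)$. The complex $Z$ is contractible. It meets the complex built so far, which contains $X_{<y-x}$, in $\Sigma\Lambda(x,y)$. By Lemmas~\ref{lemma_null}, \ref{lemma_topology}(d) and~\ref{lemma_nerve}, this step adds a wedge summand $\Sigma^{2} K(x,y)$.
\end{proof}

\begin{remark}
If one views the primes as variables, then $K(x,y)$ is the upper Koszul complex~\cite{BCP}, in multidegree $m$, of the monomial ideal generated by the admissible steps $d \geq m/k$.
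\end{remark}

\section{An upper bound on the Betti numbers}
\label{section_upper}

In this section and the next we fix $0 < \eps \leq 1$, assume that $k$ is large and $n \geq k^{1+\eps}$, and write
$$ L = \log k, \qquad \lambda = \log\log k . $$
All estimates are uniform in $n$.

\begin{lemma}
\label{lemma_table}
For $1 \leq y \leq z$, the number of distinct products $u \cdot d$ of positive integers $u \leq y$ and $d \leq z$ is $\ll y \cdot z \cdot (\log 2y)^{-\delta}$.
\end{lemma}
\begin{proof}
We may assume $y \geq 36$. There are at most $\sqrt{y} \cdot z$ products with $u \leq \sqrt{y}$. Every other product has $u \in (t,2t]$ for some $t = y/2^{r} \geq \sqrt{y}/2$ with $r \geq 1$, and is then at most $2tz$. By Theorem~\ref{theorem_Ford}, each $t$ accounts for $\ll t z (\log y)^{-\delta}$ products. Now sum over $t$.
\end{proof}

\begin{proposition}
\label{proposition_upper}
There is a constant $C$ such that for all $i \geq 1$ and all $G$,
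$$ \beta^{G}_{i}(n,k) \ll_{\eps} \frac{n^{2}}{L^{\delta}} \cdot i \cdot \frac{(\lambda+C)^{i-1}}{(i-1)!} . $$
\end{proposition}
\begin{proof}
Put $\nu = i-1$. By Proposition~\ref{proposition_wedge}, it is enough to bound the total number of faces with $\nu$ vertices in the complexes $K(x,y)$. Such a face is $\supp(s)$ for a squarefree divisor $s$ of some $j \in J(x,y)$. By~\eqref{equation_admissible} we then have $y - x = s \cdot u \cdot d$ with $u \leq k/s$ and $d \leq n/k$. There are at most $n$ choices of $x$, and $\min(k/s, n/k) \geq (k/s)^{\eps}$. By Lemma~\ref{lemma_table}, the number of faces is
$$ \ll_{\eps} n^{2} \cdot \sum_{s} \frac{1}{s \cdot (\log(2k/s))^{\delta}} , $$
where $s \leq k$ runs over the products of $\nu$ distinct primes.

By~\eqref{equation_Mertens}, the terms with $s \leq \sqrt{k}$ contribute $\ll L^{-\delta} (\lambda+C)^{\nu}/\nu!$ to the sum. The other terms have $\nu \geq 1$, and we split them into the ranges $k/2^{r} < s \leq k/2^{r-1}$ with $1 \leq r \leq L$. By~\eqref{equation_HR} they contribute
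$$ \ll \frac{(\lambda+C)^{\nu-1}}{L \cdot (\nu-1)!} \cdot \sum_{r \leq L} r^{-\delta} \ll L^{-\delta} \cdot \frac{(\lambda+C)^{\nu-1}}{(\nu-1)!} . $$
Both contributions are within the stated bound.
\end{proof}

\section{A lower bound on the Betti numbers}
\label{section_lower}

We start with a criterion under which the homology of many links passes independently to the whole complex.

\begin{lemma}
\label{lemma_criterion}
Let $K$ be a simplicial complex, $V$ a non-empty set of vertices, and $Y$ a complex on $V$. Let $\mathcal{S}$ be a family of faces of $K$, each disjoint from $V$ and of cardinality $r \geq 1$. Suppose that for every $\sigma \in \mathcal{S}$:
\begin{enumerate}
\item[(i)] $(\sigma - \{w\}) \cup V$ is a face of $K$ for every $w \in \sigma$;
\item[(ii)] $Y \subseteq \lk(\sigma)$, and this inclusion induces an isomorphism on homology.
\end{enumerate}
Then $\HH_{q+r}(K)$ has a direct summand isomorphic to $\HH_{q}(Y)^{|\mathcal{S}|}$.
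\end{lemma}
\begin{proof}
Write oriented faces as exterior products of vertices, orient each $\sigma$, and fix $v \in V$. For a $q$-cycle $z$ of $Y$, define
$$ \varphi_{\sigma}(z) = \partial(\sigma \wedge v \wedge z) = \partial\sigma \wedge v \wedge z + (-1)^{r} \sigma \wedge z . $$
By (i) and (ii), this is a cycle of $K$. If $z = \partial y$ for a chain $y$ of $Y$, then $v \wedge z = y - \partial(v \wedge y)$. Hence $\varphi_{\sigma}(z)$ is the boundary of $\sigma \wedge y \pm \partial\sigma \wedge v \wedge y$, which is a chain of $K$. Thus $\varphi_{\sigma}$ induces a map $\HH_{q}(Y) \longrightarrow \HH_{q+r}(K)$.

Let $\pi_{\sigma}$ send $\sigma \wedge \rho$ to $\rho$ for $\rho \in \lk(\sigma)$, and send the faces not containing $\sigma$ to zero. This map commutes with $\partial$ up to sign, so it induces a map $\HH_{q+r}(K) \longrightarrow \HH_{q}(\lk(\sigma)) \cong \HH_{q}(Y)$. We have $\pi_{\sigma}\varphi_{\sigma}(z) = (-1)^{r} z$. For any other $\sigma' \in \mathcal{S}$ we have $\pi_{\sigma'}\varphi_{\sigma}(z) = 0$, since $\sigma' \not\subseteq \sigma \cup V$. Hence the sum of the maps $\varphi_{\sigma}$ is a split injection.
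\end{proof}

Now fix the group $G$ and a number $0 < \eta < 1/10$. Call a set of facets of a complex {\em intersecting} if some vertex belongs to all of them.

\begin{lemma}
\label{lemma_Y}
There are a complex $Y$ and an integer $q$ such that $\HH_{q}(Y) \cong G$ and a proportion at least $1-\eta$ of all sets of facets of $Y$ are intersecting.
\end{lemma}
\begin{proof}
Take a finite complex $Y'$ with $\HH_{1}(Y') \cong G$, and let $f'$ be its number of facets. Let $Y$ be the join of $Y'$ with the boundary of a simplex on $q \geq 2$ new vertices. Then $Y$ is homeomorphic to $\Sigma^{q-1} Y'$, so $\HH_{q}(Y) \cong G$. The facets of $Y$ fall into $q$ classes of size $f'$, according to which new vertex they omit. A set of facets which avoids one class is intersecting. The proportion of sets meeting every class is $(1-2^{-f'})^{q}$, which is at most $\eta$ for large $q$.
\end{proof}

Fix such a complex $Y$, with vertex set $[g]$ and facets $Y_{1}, \ldots, Y_{f}$.

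Here is the plan. We apply Lemma~\ref{lemma_criterion} to $K(x,x+m)$ with $m$ slightly less than $n$, so that $J(x,x+m)$ consists of the divisors of $m$ slightly less than $k$. Condition (i) asks for one such divisor for each vertex of $\sigma$, and there may be of order $\lambda$ vertices. Arranging these divisors one at a time would leave too few values of $m$. We therefore obtain all of them from a single factor $N$ of $m$, whose divisors occupy a small positive proportion of the available positions on a logarithmic scale. The mass of the set of such $N$ is the source of the exponent $\delta$.

To construct $N$ we follow Ford~\cite[Section~2]{Ford_short}, who takes prescribed numbers of primes from successive blocks and counts close pairs of divisors. Put
$$ \ell = L/\lambda^{3}, \qquad \mathcal{P} = \{ p \text{ prime} \: : \: \lambda^{3} < \log p \leq \ell \} . $$
By~\eqref{equation_Mertens}, uniformly for $\lambda^{3} \leq t \leq L$ and $\Delta \geq L^{-2}$,
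\begin{equation}
\mass\{ p \: : \: t < \log p \leq t + \Delta \} = (1+o(1)) \cdot \log(1 + \Delta/t) .
\label{equation_short}
\end{equation}
In particular, $\mathcal{P}$ has mass $(1+o(1)) \lambda$. Choose an integer $B$ so large that, with $D = 2^{B-1}$,
\begin{equation}
\frac{1}{B-1} < \eta \qquad \text{and} \qquad \frac{(\log D)^{B}}{B!} \geq D^{1-\delta-\eta} .
\label{equation_B}
\end{equation}
This is possible because $(\log D)^{B}/B! = (e \log 2 + o(1))^{B}$ as $B \longrightarrow \infty$, and $e \log 2 = 2^{1-\delta}$.

Let $R$ be the largest integer with $\ell/D^{R} \geq \lambda^{3}$. Then $R = (1+o(1)) \lambda/\log D$ and $B R \leq 2\lambda$. For $1 \leq r \leq R$, the $r$th {\em block} is the set of primes with $\ell/D^{r} < \log p \leq \ell/D^{r-1}$. It lies in $\mathcal{P}$ and has mass $(1+o(1)) \log D$. Let $\mathcal{N}$ be the set of products of $B$ distinct primes from each block. Every $N \in \mathcal{N}$ has $\tau = 2^{BR}$ divisors and satisfies $\log N \leq 2B\ell$. By~\eqref{equation_B},
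\begin{equation}
\mass(\mathcal{N}) = \left( (1+o(1)) \cdot \frac{(\log D)^{B}}{B!} \right)^{R} \geq L^{1-\delta-2\eta} .
\label{equation_mass_N}
\end{equation}

We measure logarithms in units of
$$ h = c \cdot \ell/\tau , $$
where the constant $0 < c < 1$ is chosen in the next lemma. Since $\tau = D^{R} \cdot 2^{R}$, we have $h = L^{-1/(B-1)+o(1)}$. Hence $h \geq L^{-\eta}$ and $h = o(1)$. For a real number $v > 0$, write $\cell{v} = \lceil (\log v)/h \rceil$.

\begin{definition}
Let $N \in \mathcal{N}$.
\begin{enumerate}
\item A divisor $u$ of $N$ is {\em isolated} if $|\cell{u} - \cell{u'}| > 3$ for every other divisor $u'$ of $N$.
\item An integer $\xi$ is {\em free} if $|\xi| \leq 3B\ell/h$ and $|\xi - \cell{u}| > 3$ for every divisor $u$ of $N$.
\item An integer $\xi$ {\em covers} a prime $w$ if $\xi = \cell{u/w}$ for some divisor $u$ of $N$.
\item A tuple $(u_{1}, \ldots, u_{f})$ of divisors of $N$ is {\em compatible} if for every prime $p \mid N$ the set of facets $\{Y_{t} : p \mid u_{t}\}$ is intersecting.
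\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma_N}
There are a constant $0<c<1$ and a positive integer $E$, independent of $k$, such that for large $k$ the integers $N$ with the following properties make up at least half of the mass of $\mathcal{N}$.
\begin{enumerate}
\item[(a)] There are at least $\tau/2$ isolated divisors.
\item[(b)] There are at least $\frac{1}{2} L^{-3\eta} \tau^{f}$ compatible $f$-tuples of isolated divisors.
\item[(c)] There are at least $\frac{1}{2} (\tau/2)^{E}$ tuples $(\xi_{1}, \ldots, \xi_{E})$ of free integers for which the set
$$ \mathcal{W} = \{ w \in \mathcal{P} \: : \: w \nmid N \text{ and some } \xi_{t} \text{ covers } w \} $$
has mass at least $(1-3\eta)\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Independently in each block, choose an ordered $B$-tuple of distinct primes with probability proportional to the reciprocal of their product. The product $N$ of all the chosen primes then has probability proportional to $1/N$. The chosen primes are indexed by $[R] \times [B]$, and each subset $I$ of this index set gives a divisor $u_{I}$ of $N$.

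Fix $I$ and a real number $y$. Suppose that $I' \neq I$ and that the first block in which they differ is the $r$th. There are at most $\tau/2^{B(r-1)}$ such sets $I'$. Take an index in the $r$th block which belongs to exactly one of $I$ and $I'$, and condition on the primes at all other indices. The inequality
\begin{equation}
|\log u_{I} - \log u_{I'} - y| \leq 4h
\label{equation_close}
\end{equation}
confines the logarithm of the remaining prime to an interval of length $8h$. By~\eqref{equation_short}, this has probability $\ll h D^{r}/\ell$. Hence the probability that~\eqref{equation_close} holds for some $I' \neq I$ is
$$ \ll \sum_{r \geq 1} \frac{\tau}{2^{B(r-1)}} \cdot \frac{h D^{r}}{\ell} = 2^{B} \cdot c \cdot \sum_{r \geq 1} 2^{-r} = 2^{B} \cdot c , $$
with an absolute implied constant. Choose $c$ so that this probability is at most $\rho = \eta/(100 f)$.

Taking $y = 0$ shows that $u_{I}$ fails to be isolated with probability at most $\rho$. Taking $y = \log w$ for a fixed $w \in \mathcal{P}$ shows that $\cell{u_{I}/w}$ fails to be free with probability at most $\rho$. Here the divisor $u_{I}$ itself is no obstruction, since $\log w > 4h$, and the bound $|\cell{u_{I}/w}| \leq 3B\ell/h$ always holds.

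Call $w \in \mathcal{P}$ {\em good} if there are at least $\tau/2$ isolated divisors $u$ for which $\cell{u/w}$ is free, and {\em bad} otherwise. By Markov's inequality, each $w$ is bad with probability at most $4\rho \leq \eta/25$. By Markov's inequality again, with probability at least $9/10$ the bad primes have mass at most $\eta\lambda$.

Whether $(u_{I_{1}}, \ldots, u_{I_{f}})$ is compatible depends only on the index sets. By Lemma~\ref{lemma_Y}, the number of compatible tuples is at least $((1-\eta) 2^{f})^{BR} \geq L^{-3\eta}\tau^{f}$. Each has a non-isolated entry with probability at most $f\rho \leq 1/100$. Hence (b) holds with probability at least $9/10$.

Fix $N$ for which both of these events occur. There is a good prime, so (a) holds. For a fixed $w$, distinct isolated divisors $u$ give distinct values $\cell{u/w}$. Thus each good prime is covered by at least $\tau/2$ free integers. The total number of free integers is therefore at least $\tau/2$, and by definition it is at most $7B\tau/c$. Choose $E$ with $(1 - c/(14B))^{E} \leq \eta/3$, and pick free integers $\xi_{1}, \ldots, \xi_{E}$ uniformly and independently. Each good prime remains uncovered with probability at most $\eta/3$. So for at least half of the tuples, the uncovered good primes have mass at most $\eta\lambda$. The primes dividing $N$ have mass $o(1)$, and (c) follows.
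\end{proof}

\begin{proposition}
\label{proposition_lower}
Fix $C_{0} \geq 1$ and let $b = \lceil 8/\eps \rceil$. For $k$ sufficiently large, $n \geq k^{1+\eps}$ and $q+b+3 \leq i \leq C_{0}\lambda$,
$$ \beta_{i}^{G}(n,k) \geq n^{2} \cdot \frac{\lambda^{i}}{i!} \cdot L^{-\delta - 14 C_{0}\eta} . $$
\end{proposition}
\begin{proof}
Implied constants may depend on $G$, $\eps$, $\eta$ and $C_{0}$. Put $\nu = i-q-b-2$ and $W = L/\lambda$. Note that $\nu\ell = o(W)$ and $W = o(L)$. For $U \subseteq [g]$ let
$$ \wt(U) = \sum_{r \in U} 2^{-r-2} . $$
These weights are less than $1/4$, and distinct sets have distinct weights. Let $U_{t} = Y_{t}$ for $1 \leq t \leq f$ and $U_{t} = [g]$ for $f < t \leq f+E$.

\medskip\noindent
{\em The construction.} A {\em configuration} is the result of the following five choices.
\begin{enumerate}
\item
Choose $N$ with the properties in Lemma~\ref{lemma_N}. Choose isolated divisors $u'_{1}, \ldots, u'_{b}$, a compatible tuple $(u_{1}, \ldots, u_{f})$ of isolated divisors, and a tuple $(\xi_{1}, \ldots, \xi_{E})$ as in part (c).

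\item
Choose a product $s$ of $\nu$ distinct primes from the corresponding set $\mathcal{W}$.

\item
Choose primes $v_{1}, \ldots, v_{g}$ and $Q$ such that
$$ 0 < \log v_{r} - 2^{-r-2} W \leq \ell, \qquad 0 < \log Q - \frac{L-W}{b} - (1 - \wt([g])) W \leq \ell . $$
Write $v(U) = \prod_{r \in U} v_{r}$.

\item
Choose distinct primes $P_{1}, \ldots, P_{b}, z_{1}, \ldots, z_{f+E}$ such that, with
$$ P = P_{1} \cdots P_{b}, \qquad \gamma_{t} = s \cdot P \cdot z_{t} \cdot v(U_{t}), \qquad \gamma'_{r} = s \cdot (P/P_{r}) \cdot Q \cdot v([g]) , $$
we have
\begin{equation}
\begin{aligned}
\lfloor \log(k/\gamma_{t})/h \rfloor & = \cell{u_{t}} && \text{for } 1 \leq t \leq f, \\
\lfloor \log(k/\gamma_{f+t})/h \rfloor & = \xi_{t} && \text{for } 1 \leq t \leq E, \\
\lfloor \log(k/\gamma'_{r})/h \rfloor & = \cell{u'_{r}} && \text{for } 1 \leq r \leq b.
\end{aligned}
\label{equation_positions}
\end{equation}
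Put $m_{0} = N \cdot s \cdot v([g]) \cdot Q \cdot P \cdot z_{1} \cdots z_{f+E}$.

\item
Choose an integer $M$ with no prime factor less than or equal to $k^{2/b}$, such that $m = m_{0} \cdot M$ satisfies $n e^{-4h} \leq m \leq n e^{-3h}$.
\end{enumerate}
To a configuration we associate the integer $m$ and the sets
$$ \sigma = \supp(s \cdot P), \qquad V = \{v_{1}, \ldots, v_{g}\} . $$
We view $Y$ as a complex on $V$ by identifying $r$ with $v_{r}$.

The right-hand sides in~\eqref{equation_positions} are $O(\ell/h)$, and $\log s = o(W)$. Hence the last $b$ conditions give $\log P - \log P_{r} = (b-1)(L-W)/b + o(W)$. Summing over $r$ and then using the other conditions, we obtain
\begin{equation}
\begin{gathered}
\log P = L - W + o(W), \qquad \log P_{r} = (L-W)/b + o(W), \\
\log z_{t} = (1 - \wt(U_{t})) W + o(W) .
\end{gathered}
\label{equation_sizes}
\end{equation}
It follows that $m_{0}$ is squarefree, that its prime factors are less than $k^{2/b}$, and that $m_{0} = k^{1+1/b+o(1)}$. The set $\sigma$ has $\nu+b$ elements and is disjoint from $V$.

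\medskip\noindent
{\em The hypotheses of Lemma~\ref{lemma_criterion}.} Fix a configuration and $1 \leq x \leq n-m$. Let $J = J(x,x+m)$ and $K = K(x,x+m)$. Since $e^{h} \geq 1 + 1/k$, the implications~\eqref{equation_admissible} show that for a divisor $j$ of $m$,
$$ 0 \leq \log(k/j) \leq 2h \quad \Longrightarrow \quad j \in J \quad \Longrightarrow \quad 0 \leq \log(k/j) < 4h . $$
Suppose that this divisor is written as a product $j = \gamma \cdot y$ of positive rationals, and let $\xi = \lfloor \log(k/\gamma)/h \rfloor$. Then $\xi - \cell{y} \leq \log(k/j)/h < \xi - \cell{y} + 2$. Therefore
\begin{equation}
\xi = \cell{y} \quad \Longrightarrow \quad \gamma \cdot y \in J \quad \Longrightarrow \quad |\xi - \cell{y}| \leq 3 .
\label{equation_test}
\end{equation}

To check (i), first let $w$ be a prime dividing $s$. Since $w \in \mathcal{W}$, we have $\xi_{t} = \cell{u/w}$ for some $t$ and some $u \mid N$. The integer $\gamma_{f+t} \cdot u/w$ divides $m$, and it lies in $J$ by~\eqref{equation_test}. Its support contains $(\sigma - \{w\}) \cup V$. For the vertex $w = P_{r}$, the element $\gamma'_{r} \cdot u'_{r}$ of $J$ serves the same purpose.

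To check (ii), we find all $j \in J$ which are divisible by $s \cdot P$. By~\eqref{equation_sizes}, the quotient $j/(sP)$ has logarithm $W + o(W) = o(L)$. So it is not divisible by $Q$ or by any prime factor of $M$. Hence
$$ j = s \cdot P \cdot u \cdot v(U) \cdot \prod_{t \in T} z_{t} $$
for some $u \mid N$, $U \subseteq [g]$ and $T \subseteq [f+E]$. Taking logarithms gives
$$ \wt(U) + \sum_{t \in T} (1 - \wt(U_{t})) = 1 + o(1) . $$
The left-hand side takes finitely many values, which do not depend on $k$, so for large $k$ it equals $1$. As all weights are less than $1/4$, the set $T$ consists of a single element $t$, and then $U = U_{t}$. Thus $j = \gamma_{t} \cdot u$. The case $t > f$ is ruled out by~\eqref{equation_test}, since $\xi_{t-f}$ is free. When $t \leq f$, the divisor $u_{t}$ is isolated, so~\eqref{equation_test} shows that $\gamma_{t} \cdot u \in J$ if and only if $u = u_{t}$.

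We conclude that $\sigma$ is a face of $K$ whose link is generated by the sets
$$ F_{t} = Y_{t} \cup \{z_{t}\} \cup \supp(u_{t}), \qquad 1 \leq t \leq f . $$
Each $z_{t}$ belongs to only one of these sets, and the tuple $(u_{1}, \ldots, u_{f})$ is compatible. Hence the families $(F_{t})$ and $(Y_{t})$ have the same nerve, and (ii) follows from Lemma~\ref{lemma_topology}(c).

The integer $m$ determines $v_{1}, \ldots, v_{g}$, because no other prime factor of $m$ lies in any of their ranges. So all configurations with the same $m$ have the same $V$ and the same copy of $Y$. By Lemma~\ref{lemma_criterion}, the group $\HH_{i-2}(K)$ has a direct summand consisting of one copy of $G$ for each set $\sigma$ that occurs with $m$. There are $n - m \geq h n$ choices of $x$, so Proposition~\ref{proposition_wedge} gives
\begin{equation}
\beta_{i}^{G}(n,k) \geq h \cdot n \cdot |\{ \text{pairs } (m,\sigma) \text{ arising from configurations} \}| .
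\label{equation_pairs}
\end{equation}

\medskip\noindent
{\em The count.} A pair $(m,\sigma)$ arises from at most $b! \cdot (f+E)!$ configurations. Indeed, $\sigma$ determines $s$ and the set of primes $P_{r}$. The sizes of the other prime factors of $m$ then determine $N$, $Q$, $M$, the primes $v_{r}$ and the set of primes $z_{t}$. Once the $P_{r}$ and the $z_{t}$ are ordered, \eqref{equation_positions} determines the integers $\xi_{t}$ and the isolated divisors $u_{t}$ and $u'_{r}$.

We now bound from below the sum of $1/m_{0}$ over all outcomes of the first four choices. By Lemma~\ref{lemma_N} and~\eqref{equation_mass_N}, the first choice contributes a factor
$$ \gg L^{1-\delta-5\eta} \cdot \tau^{b+f+E} . $$
Removing at most $\nu$ primes from $\mathcal{W}$ lowers its mass by $o(1)$. Hence the second choice contributes at least
$$ \frac{((1-4\eta)\lambda)^{\nu}}{\nu!} \geq L^{-6C_{0}\eta+o(1)} \cdot \frac{\lambda^{i}}{i!} . $$
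By~\eqref{equation_short}, the third contributes $\gg (\ell/L)^{g+1} = L^{o(1)}$.

For the fourth choice, regard $\log P_{r}$ and $\log z_{t}$ as $b+f+E$ real variables. The map sending them to the quantities $\log(k/\gamma'_{r})$ and $\log(k/\gamma_{t})$ is affine. Its linear part does not depend on $k$, and it is invertible since $b > 1$. Thus the region defined by~\eqref{equation_positions} contains an axis-parallel cube of side $\gg h$. The estimates~\eqref{equation_sizes} hold throughout this region, so every coordinate lies between $W/2$ and $L$. Choose the primes one at a time using~\eqref{equation_short}. Keeping them distinct removes mass $O(e^{-W/2}) = o(h/L)$ at each step. Hence the fourth choice contributes $\gg (h/L)^{b+f+E}$.

Since $\tau h/L = c/\lambda^{3} = L^{o(1)}$, multiplying the four factors gives
$$ \sum \frac{1}{m_{0}} \geq L^{1-\delta-11C_{0}\eta+o(1)} \cdot \frac{\lambda^{i}}{i!} . $$
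In the fifth choice, $M$ ranges over an interval of length $\gg hn/m_{0} \geq k^{\eps-1/b-o(1)}$, and this exceeds $(k^{2/b})^{3}$. By Theorem~\ref{theorem_sieve} there are $\gg hn/(m_{0}L)$ choices of $M$. Now~\eqref{equation_pairs} yields
$$ \beta_{i}^{G}(n,k) \gg \frac{h^{2} n^{2}}{L} \cdot \sum \frac{1}{m_{0}} , $$
and the result follows from $h \geq L^{-\eta}$.
\end{proof}

Combining the two bounds gives our main result.

\begin{theorem}
\label{theorem_main}
Fix $\eps > 0$, and let $G$ be $\ZZ$ or a fixed non-trivial cyclic group of prime power order. As $k \longrightarrow \infty$, uniformly for $n \geq k^{1+\eps}$,
$$ \beta^{G}(n,k) = n^{2} \cdot (\log k)^{1-\delta+o(1)} . $$
Furthermore, if $i = i(k)$ satisfies $i \longrightarrow \infty$ and $i = O(\log\log k)$, then in the same range
$$ \beta_{i}^{G}(n,k) = \frac{n^{2}}{(\log k)^{\delta+o(1)}} \cdot \frac{(\log\log k)^{i}}{i!} . $$
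\end{theorem}
\begin{proof}
We may assume $\eps \leq 1$. For $i = O(\lambda)$ we have $i \cdot (\lambda+C)^{i-1}/(i-1)! = L^{o(1)} \cdot \lambda^{i}/i!$. Since $\eta$ can be taken arbitrarily small, the second formula follows from Propositions~\ref{proposition_upper} and~\ref{proposition_lower}. For $i = \lfloor\lambda\rfloor$ we have $\lambda^{i}/i! = L^{1+o(1)}$, which gives the lower bound in the first formula. Summing Proposition~\ref{proposition_upper} over $i$ gives $\beta^{G}(n,k) \ll n^{2} \cdot \lambda \cdot L^{1-\delta}$.
\end{proof}

\begin{corollary}
Fix $\rho > 0$. In the setting of Theorem~\ref{theorem_main}, the degrees $i$ with $|i - \log\log k| > \rho \log\log k$ contribute a proportion $o(1)$ of $\beta^{G}(n,k)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{proposition_upper} and the Chernoff bound for the Poisson distribution, these degrees contribute $\ll n^{2} L^{1-\delta-\rho'}$ for some $\rho' > 0$ depending only on $\rho$.
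\end{proof}

\begin{remark}
The faces counted in Proposition~\ref{proposition_upper} are in bijection with the critical cells of positive dimension in the Morse matching of~\cite[Section~3]{EGPR}. Hence for $n \geq k^{1+\eps}$ that matching has the least possible number of critical cells, up to a factor $(\log k)^{o(1)}$.
\end{remark}

\section{Thresholds for contractibility and connectivity}
\label{section_thresholds}

We now describe how homology first appears as $n$ grows. Let $a = \lfloor (n-1)/k \rfloor$ be the largest step of a facet. Write $\Pi(x) = e^{\theta(x)}$ for the product of the primes up to $x$, and $\lcm(1, \ldots, a) = e^{\psi(a)}$. By the Prime Number Theorem, $\theta(x) \sim x$ and $\psi(x) - \theta(x) \sim \sqrt{x}$. The sufficient condition for contractibility in~\cite[Section~4]{EGPR} has the form $\log k \geq \psi(a) - \log a + O(1)$, and that paper asks whether it is best possible. We show that $\psi$ should be replaced by $\theta$.

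\begin{lemma}
\label{lemma_sphere}
Let $m > k$ be a product of $i$ distinct primes, and let $x \geq 1$. Suppose that $m/p \leq k$ and $x + k p \leq n$ for every prime $p \mid m$. Then $\{x,x+m\}$ is an edge and $\Sigma^{2} K(x,x+m) \simeq S^{i}$.
\end{lemma}
\begin{proof}
We have $x + m \leq n$, and $J(x,x+m)$ contains every $m/p$ but not $m$. So $K(x,x+m)$ is the boundary of the simplex on $\supp(m)$.
\end{proof}

\begin{lemma}
\label{lemma_lcm}
Let $\{x,y\}$ be an edge with $m = y-x \geq 2$, and let $\mathcal{D} = \{m/j : j \in J(x,y)\}$, a subset of $[a]$. If $K(x,y)$ is not contractible, then $m > k$ and $m = \lcm(\mathcal{D})$.
\end{lemma}
\begin{proof}
If $m \leq k$ then $m \in J(x,y)$, so $K(x,y)$ is a non-empty simplex. If $m \neq \lcm(\mathcal{D})$ then some prime divides every element of $J(x,y)$, so $K(x,y)$ is a cone.
\end{proof}

\begin{theorem}
\label{theorem_threshold}
If $k < \Pi(a)$ then $\vdW(n,k)$ is not contractible. There is an absolute constant $C$ such that $\vdW(n,k)$ is contractible whenever $k \geq \Pi(a) \cdot \exp(C \log^{3} a)$.
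\end{theorem}
\begin{proof}
If $k < \Pi(a)$, apply Lemma~\ref{lemma_sphere} with $x = 1$ and with $m$ the least divisor of $\Pi(a)$ exceeding $k$.

For the second statement, suppose that $k \geq \Pi(a)$ and that some $K(x,y)$ in Proposition~\ref{proposition_wedge} is not contractible. By Lemma~\ref{lemma_lcm} we have $k < m \leq e^{\psi(a)}$. This is impossible for $a = 1$, and by enlarging $C$ it settles any bounded range of $a$. So assume that $a$ is large. Then $k \geq a$, and by~\eqref{equation_admissible} every step up to $a-1$ is admissible. Hence $\mathcal{D}$ is the set of all divisors of $m$ in an interval $[m/k, a']$, where $a'$ is $a-1$ or $a$.

If $m/k > 0.6a$, then no prime in $(0.5a, 0.6a]$ divides an element of $\mathcal{D}$. This gives $\log m \leq \psi(a) - (0.1+o(1))a < \theta(a)$, contradicting $m > k$. Hence $m/k \leq 0.6a$. Consequently, for each $d \in \mathcal{D}$ at least one of the intervals $[d/1.2, d]$ and $[d, 1.2d]$ lies in $[m/k, a']$.

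Let $S$ be the set of primes whose square divides $m$. We claim that no interval $[t,1.2t]$ contains more than $2\log_{2} a + 3$ elements of $S$. Otherwise, choose one of them, $p$, with more than $\log_{2} a$ of the others on each side. Consider any $j \in J(x,y)$ not divisible by $p$. The step $d = m/j$ is divisible by $p$ and has at most $\log_{2} a$ prime factors. So on a suitable side of $p$ there is a prime $p' \in S \cap [t,1.2t]$ such that $p' \nmid d$ and $d p'/p \in \mathcal{D}$. Since $(p')^{2}$ divides $j$, the element $j p/p'$ of $J(x,y)$ has support $\supp(j) \cup \{p\}$. Thus $K(x,y)$ is a cone with apex $p$, a contradiction.

The claim gives $|S| = O(\log^{2} a)$. Every prime power dividing $m$ is at most $a$, so $k < m \leq \Pi(a) \cdot a^{|S|}$, as required.
\end{proof}

It is suggested in~\cite{EGPR} that the Riemann Hypothesis might be encoded in the dimension bound for $\vdW(n,k)$. The next result encodes it in the contractibility threshold.

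\begin{corollary}
Let $n_{0}(k)$ be the least $n > k$ for which $\vdW(n,k)$ is not contractible. Then $n_{0}(k) \sim k \log k$. The Riemann Hypothesis holds if and only if for every $\eps > 0$,
$$ n_{0}(k) = k \log k + O\left(k \cdot (\log k)^{1/2+\eps}\right) . $$
\end{corollary}
\begin{proof}
Let $a$ correspond to $n = n_{0}(k)$. Theorem~\ref{theorem_threshold} and the minimality of $n_{0}(k)$ give $\theta(a-1) \leq \log k < \theta(a) + C\log^{3} a$. Thus $x_{k} = n_{0}(k)/k$ satisfies $x_{k} \sim \log k$ and
$$ \theta(x_{k}) = \log k + O((\log\log k)^{3}) . $$
The Riemann Hypothesis is equivalent to the estimate $\theta(x) = x + O(x^{1/2+\eps})$ for all $\eps > 0$; see~\cite[Chapters~13 and~15]{Montgomery_Vaughan}. So it implies the stated formula. Conversely, the formula gives this estimate for $\theta$ at the points $x_{k}$, and also gives $x_{k+1} - x_{k} = O(x_{k}^{1/2+\eps})$. Every large $x$ satisfies $x_{k} \leq x < x_{k+1}$ for some $k$. Since $\theta$ is non-decreasing, the estimate holds for all $x$.
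\end{proof}

Homology in a fixed degree appears much later than $k \log k$.

\begin{proposition}
\label{proposition_connectivity}
Fix $i \geq 1$ and $\eps > 0$. If $n \leq k^{1+1/i}$ then $\vdW(n,k)$ is $i$-connected. If $n \geq (1+\eps) k^{1+1/i}$ and $k$ is large, then $\beta_{i}^{\ZZ}(n,k) > 0$.
\end{proposition}
\begin{proof}
Let $n \leq k^{1+1/i}$, and suppose that $K(x,y)$ in Proposition~\ref{proposition_wedge} is not contractible. Any $i$ or fewer elements of $\mathcal{D}$ have least common multiple at most $a^{i} \leq k < m$. So any $i$ or fewer elements of $J(x,y)$ have a common prime factor. By Lemma~\ref{lemma_topology}(b), the complex $K(x,y)$ is $(i-2)$-connected, and its double suspension is $i$-connected. For the second statement, apply Lemma~\ref{lemma_sphere} with $x = 1$ to the product of the first $i$ primes exceeding $k^{1/i}$, each of which is $(1+o(1)) k^{1/i}$.
\end{proof}

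Finally, close to the contractibility threshold the Betti numbers follow a different law from that in Theorem~\ref{theorem_main}.

\begin{proposition}
\label{proposition_smooth}
Fix $\alpha > 1$. If $n \sim k (\log k)^{\alpha}$ then $\beta^{\ZZ}(n,k) = n^{2-1/\alpha+o(1)}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma_lcm}, only lengths $m \leq n$ with no prime factor exceeding $a$ contribute. There are $n^{1-1/\alpha+o(1)}$ such integers~\cite[Section~7.1]{Montgomery_Vaughan}. Each complex $K(x,x+m)$ has at most $2^{|\supp(m)|} \leq n^{o(1)}$ faces. This gives the upper bound.

For the lower bound, choose $r = \lfloor \log k/\log a \rfloor$ distinct primes from $(a/4,a/2]$. This can be done in at least $(a/(5r\log a))^{r} = n^{1-1/\alpha+o(1)}$ ways. Multiply their product by the primes up to $a/4$ in decreasing order, stopping as soon as it exceeds $k$. This does happen, since $\Pi(a/4) > k$. The resulting integers $m$ are distinct, and each satisfies the hypotheses of Lemma~\ref{lemma_sphere} for all $x \leq n/2$.
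\end{proof}

\section{Examples}

The first example recovers a computation in~\cite[Section~5]{EGPR} from the wedge decomposition. The second shows that the primorial is not the exact threshold in Theorem~\ref{theorem_threshold}.

\begin{example}
{\rm
In $\vdW(20,4)$ the admissible steps at every vertex are $1$, $2$, $3$ and $4$. By Lemma~\ref{lemma_lcm}, only the lengths $6$ and $12$ can contribute. For these, $J(x,y)$ is $\{2,3\}$ and $\{3,4\}$ respectively, so $K(x,y)$ consists of two points. There are $14$ edges of length $6$ and $8$ of length $12$. Hence $\vdW(20,4)$ is homotopy equivalent to a wedge of $22$ copies of $S^{2}$.
}
\end{example}

\begin{example}
{\rm
Let $k = 4000$ and $n = 44001$, so that $a = 11$ and $k > \Pi(11) = 2310$. Take $x = 1$ and $m = 27720 = \lcm(1, \ldots, 11)$. Then $\mathcal{D} = \{7,8,9,10,11\}$. The supports of the five quotients $m/d$ are obtained from $\{2,3,5,7,11\}$ by deleting $7$, $2$, $3$, $5$ and $11$ respectively. Thus $K(1,1+m)$ is a $3$-sphere, and $\vdW(44001,4000)$ has $S^{5}$ as a wedge summand.
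}
\end{example}

\section{Concluding remarks}

Theorem~\ref{theorem_main} determines $\beta^{G}(n,k)$ to the precision that Erd\H{o}s obtained for the multiplication table. Can one find its order of magnitude, as Ford did for the table? At that precision, does the answer depend on $G$? Is the degree of a randomly chosen summand normally distributed, as in the Erd\H{o}s--Kac theorem?

Our lower bound matches the upper bound only when the degree $i$ tends to infinity, because the degree $q$ in Lemma~\ref{lemma_Y} grows as $\eta$ tends to zero. For fixed $i \geq 2$ and $n$ well beyond the threshold in Proposition~\ref{proposition_connectivity}, is $\beta_{i}^{\ZZ}(n,k) = n^{2} (\log k)^{-\delta_{i}+o(1)}$ for some constant $\delta_{i}$? If so, what is its value?

Lastly, is there a single formula which interpolates between Theorem~\ref{theorem_main} and Proposition~\ref{proposition_smooth}? By Lemma~\ref{lemma_lcm}, this is a question about divisors in short intervals of integers without large prime factors.

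\end{document}
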